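# Template-based gravitational-wave echoes search with guaranteed significance and minimax-optimal evidence in non-Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for gravitational-wave echoes compare a Bayes factor, or a similar statistic, with a sampled background. Their backgrounds typically fall far short of $5\sigma$, and their sensitivity in the presence of glitches is not guaranteed. In this paper, we modify the Bayes factor of Lo, Li and Weinstein by clipping the likelihood of each detector and dividing it, template by template, by its average over the surrounding data. The new statistic $\mathcal E$ has unit mean in any noise for which time slides are valid, so $\ln\mathcal E\ge15.07$ is a $5\sigma$ detection for one event or for a growing catalog. Suppose that a fraction $q$ of the data contains glitches of arbitrary, unknown form. We prove that, as the off-source data grow, the worst-case mean of $\ln\mathcal E$ for echoes not overlapping a glitch reaches the largest value that any method can guarantee. This holds for any template family. In contrast, every statistic computed from the on-source data alone has a worst-case $5\sigma$ efficiency of at most 0.29% for two detectors and $q=1\%$, even with an exactly calibrated threshold. For an idealized three-echo bank with network signal-to-noise ratio 13, our search is guaranteed 93%. All results are analytic, and no detector data are analyzed.

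## I. INTRODUCTION

Tests of general relativity with the LIGO-Virgo-KAGRA (LVK) detectors now draw on 168 compact binary mergers [1]. One question these events can address is whether the remnant has a horizon. If it has a reflecting surface instead, waves trapped between that surface and the light ring leak out after the ringdown as a train of echoes [2]. Abedi, Dykaar and Afshordi reported tentative evidence for such a train [3], and the ensuing dispute turned largely on how its significance should be estimated [4].

Lo, Li and Weinstein [5] proposed ranking each event by the Bayes factor between an inspiral-merger-ringdown (IMR) signal with echoes and one without, and adding the log Bayes factors over a catalog. They reported $5\sigma$ efficiencies of 82.3% in Gaussian noise and 61.1% in real noise. The thresholds behind these figures were extrapolated from 192 and 953 background samples, whereas $5\sigma$ is a false-alarm probability of $2.87\times10^{-7}$.

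Other searches have used templates [6,7] or minimal waveform assumptions [8,9]. The most recent include the four LVK analyses of GWTC-4.0 [10] and two studies of GW250114 [11,12]. They find no echoes. To our knowledge, no echo search has a proven efficiency at $5\sigma$ in non-Gaussian noise, and the best efficiency that can be guaranteed has not been determined.

In this paper, we construct a search whose significance and sensitivity can both be proved. Its false-alarm probability is controlled at any level without a noise model. The evidence it guarantees against arbitrary glitches converges to the optimum, with no constant lost. We also show that no fixed on-source statistic can offer a comparable guarantee.

The construction draws on Huber's clipped likelihood ratio [13], Bayesian coherence tests [14–17], template-dependent noise rates [18] and permutation e-values [19,20]. Our contributions are the way these are combined, the proof that the combination is optimal, and the limits on other searches.

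Section II defines the hypotheses, the statistic and the measures of sensitivity. Sections III A–III D derive the significance, evidence, efficiency and required catalog size. Section III E gives the limits on other searches, and Sec. III F works out an example. Section IV discusses the assumptions and compares the method with earlier work.

## II. METHODS

### A. Bayesian model selection on post-merger data

Consider a confirmed event observed by $D\ge2$ detectors. We split the whitened data into a part $d_{\rm IMR}$ that contains the IMR signal and a later *on-source window*. In detector $a$, this window is a vector $x_a\in\mathbb R^n$. Whitened Gaussian noise has the standard normal distribution, denoted by $P$. All probabilities below are conditional on $d_{\rm IMR}$ and on the whitening filter.

Let $\theta$ collect the IMR and echo parameters. Let $\pi$ be the posterior of the IMR parameters given $d_{\rm IMR}$, multiplied by the prior of the echo parameters. The whitened echo template is $h_a(\theta)$. We require only that its optimal signal-to-noise ratio (SNR), $\rho_a=\|h_a(\theta)\|$, be bounded and not almost surely zero. The Gaussian likelihood ratio in one detector is

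$$L_a(\theta;x)=\exp\left[x\cdot h_a(\theta)-\tfrac12\|h_a(\theta)\|^2\right],\tag{1}$$

and the network and single-detector Bayes factors are

$$\mathcal B=\int d\pi\prod_aL_a(\theta;x_a),\qquad \mathcal B_a(x)=\int d\pi\,L_a(\theta;x).\tag{2}$$

When the echoes lie inside the window, the full Gaussian likelihood is a product of a factor for $d_{\rm IMR}$ and a factor for the window. The first turns the IMR prior into its posterior. Hence $\mathcal B$ is the Bayes factor of Ref. [5], including its marginalization over the IMR parameters.

### B. Noise model

In each detector we also take $M\ge1$ *off-source windows* $x_{a1},\dots,x_{aM}$, and we write $x_{a0}=x_a$. For the significance we use only the following assumption.

*Time-slide assumption.* In the absence of echoes, the detectors are independent, and the joint distribution of the $M+1$ windows of each detector is unchanged when they are permuted.

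The sensitivity requires a more specific model. For $0<q<1$, let $\mathcal N_q$ be the class of noises in which all windows are independent and those of detector $a$ have the distribution

$$(1-q)P+qG_a .\tag{3}$$

The glitch distributions $G_a$ are arbitrary and unknown. Glitches may be arbitrarily loud, and they may be exact copies of echo trains. The two hypotheses are:

- $\mathcal H_0$: all windows contain only noise.
- $\mathcal H_1$: the off-source windows contain only noise, and independently $x_a=h_a(\theta)+n_a$, with $\theta\sim\pi$ and independent $n_a\sim P$.

We write $\Pr_i$ and $\mathbb E_i$ for probabilities and means under $\mathcal H_i$.

As in Refs. [16,17], $\mathcal H_1$ describes a signal that does not overlap a glitch. An overlap has probability $\eta=1-(1-q)^D$. An efficiency $\zeta$ under $\mathcal H_1$ therefore implies an efficiency between $(1-\eta)\zeta$ and $(1-\eta)\zeta+\eta$ over all echoes.

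### C. Detection statistic

The statistic is built in two steps. The first limits the weight that any one window can carry. Define

$$r_a(x)=\max\{1-q,\ \lambda_a\mathcal B_a(x)\},\qquad w_a(\theta;x)=\frac{L_a(\theta;x)}{r_a(x)},\tag{4}$$

where the constant $\lambda_a$ is fixed by $\mathbb E_P\,r_a=1$. This mean is continuous and nondecreasing in $\lambda_a$. Since $\mathbb E_P\mathcal B_a=1$, it is at most 1 at $\lambda_a=q$ and at least 1 at $\lambda_a=1$. A solution therefore exists with $q\le\lambda_a\le1$.

The second step suppresses the templates that resemble the glitches of each detector. We average over all windows, including the on-source one,

$$\bar w_a(\theta)=\frac1{M+1}\sum_{j=0}^Mw_a(\theta;x_{aj}),\tag{5}$$

and define the *detection statistic*

$$\mathcal E=\int d\pi\prod_a\frac{w_a(\theta;x_a)}{\bar w_a(\theta)} .\tag{6}$$

For a loud event, the on-source term can dominate Eq. (5) unless $M$ is very large. It is then useful to put a floor $\kappa\ge0$ on the denominator and renormalize:

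$$\mathcal E_\kappa=\frac1{Z_\kappa}\int d\pi\prod_a\frac{w_a(\theta;x_a)}{\max\{\kappa,\bar w_a(\theta)\}},\qquad Z_\kappa=\int d\pi\prod_a\frac{\bar w_a(\theta)}{\max\{\kappa,\bar w_a(\theta)\}} .\tag{7}$$

Equation (6) is the case $\kappa=0$. We claim a detection at false-alarm probability $\alpha$ when the statistic is at least $1/\alpha$.

### D. Evaluation of search sensitivity

We use two measures of sensitivity. The *efficiency* $\zeta$ is the probability of a detection under $\mathcal H_1$. The *mean evidence* of a statistic $S\ge0$ with $\mathbb E_0S\le1$, known as an e-value, is $\mathbb E_1\ln S$ [20,21]. It sets the rate at which significance accumulates over a catalog.

Both measures will be expressed through

$$\mathcal C=\int d\pi\prod_aw_a(\theta;x_a)=\frac{\mathcal B}{\prod_ar_a(x_a)},\qquad K_q=\mathbb E_1\ln\mathcal C .\tag{8}$$

The distribution of $\mathcal C$ under $\mathcal H_1$ involves only Gaussian noise. The number $K_q$ is finite because $|\ln\mathcal C|$ grows at most linearly with the data.

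One noise plays a special role. Let $R$ be the noise in which each window of detector $a$ has density $r_a$ relative to $P$. It belongs to $\mathcal N_q$, since $r_a\ge1-q$ and $\mathbb E_Pr_a=1$. In this noise the off-source factors cancel between the two hypotheses, so $\mathcal C$ is the likelihood ratio of $\mathcal H_1$ to $\mathcal H_0$ for all the data.

### E. Combining evidence from a catalog of events

For $N_{\rm cat}$ events analyzed on disjoint, independent stretches of data, we use

$$\ln\mathcal E^{\rm(cat)}=\sum_{i=1}^{N_{\rm cat}}\ln\mathcal E^{(i)} .\tag{9}$$

The events may have different parameters and different glitch distributions.

## III. RESULTS

### A. Statistical significance

**Result 1.** *Under the time-slide assumption, for every $M$, $\kappa$ and $\alpha$,*

$$\mathbb E_0\,\mathcal E_\kappa=1,\qquad {\Pr}_0(\mathcal E_\kappa\ge1/\alpha)\le\alpha .\tag{10}$$

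*The probability that $\mathcal E^{\rm(cat)}$ ever reaches $1/\alpha$ as the catalog grows is also at most $\alpha$.*

*Proof.* A time slide $s=(s_1,\dots,s_D)$ treats window $s_a$ of detector $a$ as the on-source window. Let $\mathcal E_\kappa(s)$ be the resulting statistic. Neither $\bar w_a$ nor $Z_\kappa$ depends on $s$, and the average of $\prod_aw_a(\theta;x_{as_a})$ over all $(M+1)^D$ slides is $\prod_a\bar w_a(\theta)$. The average of $\mathcal E_\kappa(s)$ over slides is therefore exactly 1.

By assumption, all the $\mathcal E_\kappa(s)$ have the same distribution, so each has mean 1. Markov's inequality gives the rest of Eq. (10). The running product over independent events is a nonnegative martingale with mean 1. By Ville's inequality [20], such a martingale ever reaches $1/\alpha$ with probability at most $\alpha$. ∎

At $5\sigma$, $1/\alpha<3.49\times10^6$. A threshold of $\ln\mathcal E_\kappa=15.07$ thus serves for every event and every catalog, without extrapolation. The proof also shows that the fraction of slides at least as loud as the candidate is at most $1/\mathcal E_\kappa$, so the slides need not be computed.

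### B. Optimal evidence in the presence of glitches

Let $u_a=w_a(\theta;x_a)$ be the on-source weight at the true parameters, and define

$$\Delta_M=2\sum_a\mathbb E_1\ln\left(1+\frac{u_a}M\right),\qquad \varepsilon_M=\max_a\frac{\mathbb E_1u_a}{M}.\tag{11}$$

Neither quantity depends on the glitches, and $\Delta_M\le2D\varepsilon_M$. Both vanish as $M\to\infty$, because $u_a\le L_a/(1-q)$ and $\mathbb E_1L_a=\int d\pi\,e^{\rho_a^2}$ is finite. For a bank of $N_t$ equally probable templates, $\mathcal B_a\ge L_a/N_t$ also gives

$$u_a\le N_t/q\tag{12}$$

at any SNR. The following is our main result.

**Result 2.** *For every noise in $\mathcal N_q$,*

$$\mathbb E_1\ln\mathcal E\ \ge\ K_q-\Delta_M .\tag{13}$$

*In the noise $R$, every statistic $S\ge0$ of the on-source and off-source data with $\mathbb E_0S\le1$ satisfies*

$$\mathbb E_1\ln S\ \le\ K_q .\tag{14}$$

*Hence $K_q$ is the minimax mean evidence as $M\to\infty$, and $\mathcal E$ attains it.*

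*Proof.* We first bound the total weight that a noise window can place on the templates. We have $\int d\pi\,w_a=\mathcal B_a/r_a\le1/\lambda_a$, with equality wherever $r_a>1-q$. The excess $r_a-(1-q)$ has mean $q$ under $P$. Therefore

$$1=\mathbb E_P\left[r_a\frac{\mathcal B_a}{r_a}\right]=(1-q)\,\mathbb E_P\frac{\mathcal B_a}{r_a}+\frac q{\lambda_a}\ \ge\ (1-q)\,\mathbb E_P\frac{\mathcal B_a}{r_a}+q\,\mathbb E_{G_a}\frac{\mathcal B_a}{r_a}\tag{15}$$

for every $G_a$. Let $m_a=M^{-1}\sum_{j\ge1}w_a(\theta;x_{aj})$ be the off-source average at the true parameters. These parameters are drawn from $\pi$ independently of the off-source data, so Eq. (15) gives

$$\mathbb E_1m_a\le1 .\tag{16}$$

Since $r_a$ does not depend on $\theta$, the measure $\prod_aw_a(\theta;x_a)\,d\pi/\mathcal C$ is the posterior of $\theta$ given all the data under $\mathcal H_1$. Equation (6) can thus be written as

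$$\mathcal E=\mathcal C\ \mathbb E_1\left[\prod_a\frac1{\bar w_a(\theta)}\ \middle|\ {\rm data}\right].\tag{17}$$

Taking the logarithm, applying Jensen's inequality and averaging over the data, we obtain

$$\mathbb E_1\ln\mathcal E\ge K_q-\sum_a\mathbb E_1\ln\bar w_a(\theta).\tag{18}$$

Now put $c=1+u_a/M$, so that $\bar w_a(\theta)\le c-1+m_a$. Using $\ln y\le y-1$ and $c\ge1$,

$$\ln\bar w_a\le\ln c+\frac{\bar w_a}c-1\le\ln c+\left(1-\frac1c\right)+m_a-1\le2\ln c+m_a-1 .\tag{19}$$

Equations (16), (18) and (19) give Eq. (13).

For Eq. (14), recall that $\mathcal C$ is the likelihood ratio in the noise $R$. Then $\mathbb E_1\ln(S/\mathcal C)\le\ln\mathbb E_1(S/\mathcal C)=\ln\mathbb E_0S\le0$. ∎

The proof shows how the two steps work together. Clipping gives the noise a total weight of at most 1, on average, to distribute over the templates. Glitches may concentrate this weight on a few templates, but an astrophysical source seldom has exactly those parameters. Suppressing those templates therefore costs nothing on average, apart from the finite-sample term $\Delta_M$. Equation (14) applies even to a method that is told the glitch distribution.

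The optimum can be decomposed as

$$K_q=\mathbb E_1\ln\frac{\mathcal B}{\prod_a\mathcal B_a}+\sum_a\mathbb E_1\ln\frac{\mathcal B_a}{r_a}.\tag{20}$$

Every term is a Kullback-Leibler divergence and is nonnegative. For $D=2$, the first is the mutual information between the two detectors under $\mathcal H_1$. It does not depend on $q$, so no glitch population can remove this part of the evidence.

### C. Search efficiency

**Result 3.** *For every noise in $\mathcal N_q$ and every $0<\delta<1$, the search $\mathcal E\ge1/\alpha$ has efficiency*

$$\zeta\ge{\Pr}_1\!\left(\mathcal C\ge\frac1{\alpha\delta^D}\right)-(1+\varepsilon_M)\,\delta .\tag{21}$$

*In the noise $R$, any search with false-alarm probability at most $\alpha$ has, for every $t>0$,*

$$\zeta\le{\Pr}_1(\mathcal C\ge t)+t\alpha .\tag{22}$$

*Proof.* Let $Y=\mathbb E_1[(\prod_a\bar w_a)^{1/D}\mid{\rm data}]$. The function $y^{-D}$ is convex, so Eq. (17) gives $\mathcal E\ge\mathcal C\,Y^{-D}$. The arithmetic-geometric mean inequality and Eq. (16) give $\mathbb E_1Y\le1+\varepsilon_M$. Thus $Y>1/\delta$ has probability at most $(1+\varepsilon_M)\delta$, which proves Eq. (21).

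For Eq. (22), let $A$ be the event that a detection is claimed. Then $\Pr_1(A,\ \mathcal C<t)=\mathbb E_0[\mathcal C\,\mathbf 1_{A,\,\mathcal C<t}]\le t\alpha$. ∎

Apply Eq. (22) at level $\alpha\delta^{D+1}$ with $t=1/(\alpha\delta^D)$. Our efficiency at level $\alpha$ then falls short by at most $(2+\varepsilon_M)\delta$ of the best that can be guaranteed at level $\alpha\delta^{D+1}$. The shift in level does not depend on the templates, their SNR or $q$.

### D. Combining evidence from multiple events

Suppose that the events, together with their noises in $\mathcal N_q$, are independent draws from a population with uniformly bounded echo SNR. Let $K_q$ and $\Delta_M$ now denote population averages, with $K_q>\Delta_M$.

**Result 4.** *Fix $0<\delta<1$ and let $\alpha\to0$. The efficiency of the search $\mathcal E^{\rm(cat)}\ge1/\alpha$ tends to 1 if*

$$N_{\rm cat}\ge(1+\delta)\frac{\ln(1/\alpha)}{K_q-\Delta_M}.\tag{23}$$

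*If each event has its noise $R$, the efficiency of every level-$\alpha$ search with $N_{\rm cat}\le(1-\delta)\ln(1/\alpha)/K_q$ tends to 0.*

*Proof.* The variable $\ln\mathcal E$ is at most $D\ln(M+1)$ and satisfies Eq. (13), so it is integrable. The law of large numbers gives the first statement.

For the second, it suffices to take the largest allowed $N_{\rm cat}$. Apply Eq. (22) to the catalog likelihood ratio $\prod_i\mathcal C^{(i)}$ with $t=\alpha^{-(1-\delta/2)}$. The first term vanishes by the law of large numbers, and the second is $\alpha^{\delta/2}$. ∎

For large $M$, the search therefore needs, to leading order, the smallest number of events that any method can guarantee.

To allow for echoes that overlap a glitch, one can replace each $\mathcal E$ by $(1-\eta)\mathcal E+\eta$, which still has unit mean under $\mathcal H_0$. This is at least $(1-\eta)\mathcal E$ without an overlap and at least $\eta$ with one. The mean evidence over all echoes is then at least

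$$(1-\eta)(K_q-\Delta_M)+(1-\eta)\ln(1-\eta)+\eta\ln\eta .\tag{24}$$

The last two terms cost less than 0.1 per event for $D=2$ and $q=0.01$.

### E. Limits on other searches

We call the infimum of the efficiency over $\mathcal N_q$ the *worst-case efficiency*. In parts (a) and (b) below, the threshold may be chosen with exact knowledge of the noise, which is the limit of an infinite background sample.

**Result 5.** *At false-alarm probability $\alpha$, and for echoes of any SNR:*

*(a) If $\alpha<q$, a threshold on $\mathcal B$ has worst-case efficiency zero. The same holds for the sum of $\ln\mathcal B$ over a catalog of any fixed size.*

*(b) A threshold on any fixed real function $S$ of the on-source data has worst-case efficiency at most $\alpha/q^D$.*

*(c) Any search that uses $M$ off-source windows per detector and has level $\alpha$ throughout $\mathcal N_q$ has worst-case efficiency at most*

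$$e\,\alpha\,J^{D-1}/q^D,\qquad J=\lceil q(DM+1)\rceil .\tag{25}$$

*Proof.* (a) Choose a vector $g$ such that $g\cdot h_1(\theta)>0$ on a set of positive prior probability. Let detector 1 have the glitch $bg$ added to its Gaussian noise with probability $q$. Whenever the glitch is on-source, $\mathcal B\to\infty$ as $b\to\infty$. Any fixed threshold is therefore exceeded with probability greater than $\alpha$ once $b$ is large.

The valid threshold thus diverges with $b$, while the distribution of $\mathcal B$ under $\mathcal H_1$ stays fixed. For a catalog, place this glitch in the noise of the first event.

(b) Fix $0<\beta<1$ and let $t_*=\sup\{t:\Pr_1(S\ge t)\ge\beta\}$. Then $\Pr_1(S\ge t_*)\ge\beta$ and $\Pr_1(S>t_*)\le\beta$. Since $\Pr_1$ is an average over $\theta$, some $\theta_*$ has $\Pr_1(S\ge t_*\mid\theta_*)\ge\beta$.

Let each detector independently add the glitch $h_a(\theta_*)$ with probability $q$. All detectors do so on-source with probability $q^D$, and hence

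$${\Pr}_0(S\ge t_*)\ge q^D\beta .\tag{26}$$

If $\beta>\alpha/q^D$, a valid threshold must exceed $t_*$, and the efficiency is at most $\beta$. Letting $\beta$ decrease to $\alpha/q^D$ proves the claim.

(c) Draw $\theta_1,\dots,\theta_J$ independently from $\pi$. In each window of each detector, add the glitch $h_a(\theta_i)$ with probability $q/J$ for each $i$, these cases being exclusive. Every such noise lies in $\mathcal N_q$, so the false-alarm probability averaged over the draws is at most $\alpha$.

Let $A_i$ be the event that glitch $i$ occurs in all $D$ on-source windows and in no off-source window. These events are disjoint. Because $q/J\le1/(DM+1)$, each has probability

$$(q/J)^D(1-q/J)^{DM}\ge(q/J)^D/e .\tag{27}$$

Condition on $A_i$ and on the other $J-1$ parameters. The data are then distributed exactly as under $\mathcal H_1$, in a noise with glitch probability $q(J-1)/(J-q)\le q$. A detection is thus claimed with probability at least the worst-case efficiency $\zeta_{\min}$. Summing over $i$ gives $\alpha\ge J(q/J)^D\zeta_{\min}/e$. ∎

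In (b), the threshold could instead be estimated from the off-source windows. By Eq. (26), a valid random threshold is at most $t_*$ with probability no greater than $\alpha/(q^D\beta)$. The efficiency is then at most $\beta+\alpha/(q^D\beta)$, and optimizing over $\beta$ gives $2(\alpha/q^D)^{1/2}$.

Off-source data must therefore enter the statistic itself, and not only its threshold. Part (c) shows how much is needed. For $D=2$ and $q=0.01$, guaranteeing 90% efficiency at $5\sigma$ requires $M>5700$.

### F. Demonstration with a three-echo template bank

We now evaluate the guarantee for the waveform of Abedi *et al.* [3] with three echoes. They arrive at $t_{\rm echo}$, $t_{\rm echo}+\Delta t_{\rm echo}$ and $t_{\rm echo}+2\Delta t_{\rm echo}$, with amplitudes in the ratio $-1:\gamma:-\gamma^2$. Following Ref. [5], we take $\gamma=0.89$ and the range $[0.05,0.5]$ s for both times. Each time is placed on the 300 multiples of 1.5 ms in this range, giving $N_t=9\times10^4$ equally probable templates.

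The bank is idealized in three ways. All other parameters are known. The whitened pulse is orthogonal to its translates on the grid. There are two detectors with equal SNR, so $\rho_a^2=\rho^2/2$ for network echo SNR $\rho$.

We take $q=0.01$, $M=2\times10^5$ and $\kappa=100$. With 2 s windows, this means one glitch per 200 s and 4.6 days of off-source data in each detector.

**Result 6.** *For every $\rho\ge13$ and every noise in $\mathcal N_{0.01}$, the $5\sigma$ efficiency of $\mathcal E_\kappa$ is at least 93%.*

*Proof.* We bound the probabilities of four kinds of failure. Throughout, $\theta$ is the true template and $\rho_a^2\ge84.5$.

(i) *A weak on-source likelihood.* The variable $\ln L_a(\theta;x_a)$ is normal with mean $\rho_a^2/2$ and standard deviation $\rho_a$. Hence $L_a<10^8$ has probability at most $\Phi(-2.59)<0.0048$, where $\Phi$ is the standard normal distribution function.

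This also bounds $\lambda_a$. Using $\mathcal B_a\ge L_a/N_t$, at $\lambda=0.011$ we find

$$\mathbb E_P\max\{1-q,\lambda\mathcal B_a\}=1-q+\mathbb E_1\left[\lambda-\frac{1-q}{\mathcal B_a}\right]_+\ge0.99+0.995\,(0.011-0.000891)>1 ,$$

so $\lambda_a<0.011$.

(ii) *Confusion with other templates.* Let $X_a=\sum_{\theta'\ne\theta}L_a(\theta';x_a)/L_a(\theta;x_a)$. The ordered signs of any two echoes identify which two they are. Two distinct templates therefore have at most one pair of coinciding echoes of equal sign, and coincidences of opposite sign only reduce their overlap.

There are five equal-sign pairings of echo indices, and each is realized by at most 300 templates. Thus at most 1500 templates overlap positively with the true one. Their normalized overlap is at most $1/(1+\gamma^2+\gamma^4)<0.414$.

A Gaussian integral gives $\mathbb E_1[\sqrt{L_a(\theta')/L_a(\theta)}\mid\theta]=\exp[-\|h_a(\theta)-h_a(\theta')\|^2/8]$. Since the square root is subadditive,

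$$\mathbb E_1\sqrt{X_a}\le1500\,e^{-0.586\rho_a^2/4}+N_t\,e^{-\rho_a^2/4}<0.0064 .$$

By Markov's inequality, $X_a>0.36$ has probability less than 0.0107.

(iii) *Glitches resembling the true template.* Equation (12) gives $\bar w_a(\theta)\le45+m_a$. By Eq. (16), $\bar w_a(\theta)>\kappa$ has probability at most $1/55<0.0182$.

(iv) *A large normalization.* Let $V_j=q\,\mathcal B_1(x_{1j})/r_1(x_{1j})$, which lies in $[0,1]$. By Eq. (15), $\sum_{j\ge1}V_j$ has mean at most $\mu=qM=2000$. The Chernoff bound states that a sum of independent variables in $[0,1]$ with mean at most $\mu$ exceeds $(1+\delta)\mu$ with probability at most $e^{-\delta^2\mu/3}$, for $0<\delta\le1$. The sum therefore exceeds 2200 with probability less than 0.0013. Otherwise,

$$Z_\kappa\le\frac1\kappa\int d\pi\,\bar w_1\le\frac{2201}{\kappa qM}<0.01101 .$$

Failures (i)–(iii) can occur in either detector, so the total failure probability is less than $2(0.0048+0.0107+0.0182)+0.0013<0.07$. If no failure occurs, then

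$$u_a=\min\left\{\frac{L_a}{1-q},\ \frac{N_t}{\lambda_a(1+X_a)}\right\}>6\times10^6 .$$

Keeping only the true template in Eq. (7) gives

$$\mathcal E_\kappa\ge\frac{u_1u_2}{N_t\,\kappa^2Z_\kappa}>3.6\times10^6>\frac1\alpha .\qquad∎$$

Table I compares this guarantee with the limits of Sec. III E. For scale, a single known template in purely Gaussian noise needs $\rho\approx6.5$ for the same efficiency.

**TABLE I.** Worst-case efficiency at $5\sigma$ for two detectors and $q=0.01$. The upper bounds hold for any bank and any SNR. The last row is for the bank of Sec. III F with $\rho\ge13$.

| Search | Echoes not overlapping a glitch | All echoes |
|---|---|---|
| Bayes factor $\mathcal B$, exact threshold | 0 | ≤ 2.0% |
| Any on-source statistic, exact threshold | ≤ 0.29% | ≤ 2.3% |
| Any on-source statistic, threshold estimated off-source | ≤ 11% | ≤ 13% |
| Any search with $M\le953$ | ≤ 16% | ≤ 18% |
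| $\mathcal E_\kappa$ with $M=2\times10^5$ | ≥ 93% | ≥ 91% |

## IV. DISCUSSIONS

### A. Assumptions and limitations

The time-slide assumption is the usual basis for significance estimates in compact binary searches. It can fail through correlated noise, or through drifts that make the on-source window atypical, and it must be checked over the stretch of data used.

It also requires the window to be free of the IMR signal, so echoes that overlap the ringdown are not covered. A small residual has a bounded effect. Suppose the noise is Gaussian plus independent additive glitches, and a residual of network SNR $\rho_{\rm res}$ remains in the window. Given the glitches and the off-source data, the Neyman-Pearson lemma shows that a false-alarm probability $p$ rises to at most $\Phi(\Phi^{-1}(p)+\rho_{\rm res})$. This function is increasing and concave in $p$, so after averaging, a nominal $5\sigma$ remains at least $(5-\rho_{\rm res})\sigma$.

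Our optimality statements concern the worst case over $\mathcal N_q$. The noises in Results 5(b) and 5(c) are deliberately hostile, and Table I does not predict how existing searches perform on actual LVK data. In noise known to be Gaussian, $\mathcal B$ with its exact threshold remains optimal. The 93% of Result 6 also refers to a different signal population from the 82.3% and 61.1% of Ref. [5], so those figures cannot be compared directly.

Exact optimality is proved for the mean evidence as $M\to\infty$, for echoes that do not overlap a glitch. The single-event efficiency is optimal only up to the shift in level in Sec. III C. We do not claim that Eq. (24) is optimal, and it is uninformative for very weak echoes.

### B. Implementation

With $N_t$ templates, Eqs. (6) and (7) require $D(M+1)N_t$ single-detector likelihood evaluations and no IMR injections. Result 1 holds for any positive weights fixed in advance. Replacing $\pi$ by a finite sample, or misjudging $q$ or $\lambda_a$, can therefore reduce the sensitivity but cannot invalidate the significance.

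If $q$, $\kappa$ or the echo population is uncertain, one can average the statistic over $k$ choices. The average still has unit mean, and its logarithm is at most $\ln k$ below that of the best choice.

### C. Comparisons with other search methodologies

#### 1. Bayesian model selection by Lo et al. and later echo searches

Our search keeps two features of Ref. [5]: it accepts any waveform model, and it marginalizes over the IMR parameters. It replaces the extrapolated threshold by Eq. (10), and it removes the vulnerability to a single loud glitch shown in Result 5(a).

Result 5(b) applies to any Bayes factor computed from the on-source data with a given noise spectrum. This includes the template-based and BayesWave types of Bayes factor used in Ref. [10], whether or not they contain a glitch model. Prasad *et al.* [12] calibrate their echo search with 3000 time slides. More slides would improve such a calibration, but would not remove the limit on the statistic.

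#### 2. Coherence ratios and learned glitch models

Veitch and Vecchio [14] modeled glitches as signals that are incoherent between detectors. Isi *et al.* [15] and Smith and Thrane [16] added Gaussian noise to that model. The coherence ratio of Ref. [15] is proportional to $\mathcal B/\prod_a(1-q+q\mathcal B_a)$, which closely resembles our $\mathcal C$. Both are on-source statistics and are subject to Result 5(b). The division by $\bar w_a$ is what turns the performance of $\mathcal C$ in the single noise $R$ into a guarantee for every glitch distribution.

The closest earlier methods also learn from off-source data. PyCBC fits a noise trigger rate to each template [18]. Ashton, Thrane and Smith [17] infer a parametrized glitch population, and note that their odds depend on the validity of that model. Our statistic fits no glitch model, and Results 1 and 2 hold without one.

#### 3. Robust tests and e-values

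For one detector, Eqs. (4) and (15) are a one-sided form of Huber's construction [13], which Saha and Ramdas developed into optimal robust e-values [22]. Dividing a statistic by its average over permutations is a standard way to obtain an e-value [19,20], and Result 1 is an application of that idea. The upper bounds in Eqs. (14) and (22) are standard likelihood-ratio arguments. Mutual information also appears as the optimal growth rate in independence tests with a known conditional distribution [23].

Equation (13) goes beyond what a robust e-value of the on-source data can achieve. If such a statistic $S$ is valid throughout $\mathcal N_q$, the noise that adds $h_a(\theta)$ with probability $q$ forces $q^D\,\mathbb E_1[S\mid\theta]\le1$ for every $\theta$. Its mean evidence is thus at most $D\ln(1/q)$. This is 9.2 in our example, where $\ln\mathcal E_\kappa$ exceeds 15 with probability at least 93%.

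## V. CONCLUSIONS AND FUTURE WORK

We have presented a template-based echo search whose $5\sigma$ threshold follows from the time-slide assumption alone, for single events and for growing catalogs. Against arbitrary glitches, its guaranteed mean evidence converges to the optimum $K_q$, which also fixes the number of events needed for a detection. No statistic restricted to the on-source data can guarantee an efficiency above $\alpha/q^D$ with an exactly calibrated threshold. In the three-echo example this limit is 0.29%, while the new search guarantees 93%.

The next step is to apply the statistic to LVK data and to measure how long a stretch of real noise satisfies the time-slide assumption. On the theoretical side, it remains to find the exact optimum at finite $M$ and for echoes that overlap glitches.
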